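\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\L{{\mathbf L}}
\def\X{{\mathcal X}}
\def\M{{\mathcal M}_\C}
\def\Mmon{{\mathcal M}_\C^{\hat\mu}}
\def\ord{\operatorname{ord}}
\def\Hom{\operatorname{Hom}}
\def\mult{\operatorname{mult}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Motivic Milnor fiber from the roots]{The motivic Milnor fiber of a quasi-ordinary polynomial, computed from its roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

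\begin{document}

\begin{abstract}
Let $f$ be an irreducible quasi-ordinary polynomial. Gonz\'alez P\'erez and Gonz\'alez Villa expressed the motivic and topological zeta functions of $f$, and its motivic Milnor fiber, by means of the characteristic exponents. We give a short proof of their theorem, based on the factorization of $f$ into linear factors. It uses no toric resolution, no semi-roots and no motivic measure, and it works in the uncompleted Grothendieck ring.
\end{abstract}
\maketitle

\section*{Introduction}

A Weierstrass polynomial $f\in\C\{x_1,\dots,x_d\}[y]$ is \textit{quasi-ordinary} (q.o.) when its discriminant is a monomial times a unit. Its roots are then fractional power series. If $f$ is irreducible, a root $\zeta$ has characteristic exponents $\lambda_1,\dots,\lambda_g\in\Q^d$, which play the part of the Puiseux exponents of a plane branch (see \cite{Abhyankar,Lipman,Gau}).

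The motivic Igusa zeta function of Denef and Loeser is the generating series of the varieties $\X_{n,1}$ of $n$-jets at the origin along which $f$ equals $t^n$. Its limit at infinity is, up to sign, the motivic Milnor fiber. It has a naive and a topological variant (see \cite{DL92,DL98,DL01}). Gonz\'alez P\'erez and Gonz\'alez Villa computed these four invariants for every irreducible q.o.~polynomial, and deduced that they depend only on the embedded topological type \cite[Theorem 3.7]{GG}. Their proof lifts arcs to the toric embedded resolution of \cite{GP}, finds their orders of contact with the semi-roots of $f$, computes Jacobians in regular subdivisions, and applies the change of variables formula of motivic integration.

In this paper we prove the same theorem (Theorem \ref{main}) by parametrizing $\X_{n,1}$ directly.

The first step is to write an arc $(x(t),y(t))$, in a unique way, as
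\[
y=\zeta_{j-1}(\chi)+z .
\]
Here $\zeta_{j-1}$ is the part of $\zeta$ with exponents in $M_{j-1}=\Z^d+\Z\lambda_1+\dots+\Z\lambda_{j-1}$, the homomorphism $\chi\colon M_{j-1}\to\C((t))^*$ chooses values for the monomials $x(t)^\lambda$, the remainder $z$ has higher order than $x(t)^{\lambda_{j-1}}$, and $j$ is as large as possible. The leading term of each linear factor of $f$ along the arc is then visible, and so is that of $f$ (Section \ref{contact}).

The second step is to use the coefficients of $\chi$ and $z$ as coordinates on the jets (Section \ref{jets}). No Jacobian appears, because $y\mapsto z$ is a translation. No covering appears, because the arc determines $\chi$. This cuts $\X_{n,1}$ into finitely many pieces, each parametrized by the product of an affine space and an explicit hypersurface of a torus. It only remains to sum geometric series (Section \ref{proofs}). Since the partition is finite, the Grothendieck ring need not be completed.

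We quote three results, all of which are also used in \cite{GG}: the existence of the characteristic exponents, the passage from the naive to the topological zeta function, and, for topological invariance only, the classification of Lipman and Gau.

Several of the ideas have earlier sources. The first step is the Newton--Puiseux algorithm applied to an arc. For plane branches the theorem goes back to Guibert \cite{Guibert}. In that case the product over the conjugate roots, and the choice of a root by its leading coefficient, are used by Gonz\'alez Villa, Kennedy and McEwan \cite[Lemmas 5 and 6]{GKM}. Rond \cite{Rond} substitutes arcs into a q.o.~branch to study the arcs contained in the hypersurface. The description of arcs by homomorphisms on a lattice comes from toric geometry (see \cite{Ishii}). Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle Hern\'andez \cite{ACLM} already studied the naive zeta function without resolution, by Newton maps. These maps need not be birational, and \cite{GG} shows that the resulting formulas can fail for $d\geq2$. Finally, the monomial coordinates on the tori in Section \ref{jets} and the summation in Section \ref{proofs} follow \cite{GG}; we include their proofs. What is new is the description of the jets, which replaces the geometric part of \cite[Sections 4--7]{GG}. Section \ref{comparison} matches our notation with that of \cite{GG}, whose statements we cite by their numbers in the arXiv version.

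\section{Zeta functions and the motivic Milnor fiber}\label{invariants}

In this section we fix our conventions, following \cite{DL01}.

\subsection*{Grothendieck rings}
Let $\hat\mu$ be the projective limit of the groups $\mu_n$ of roots of unity under the power maps. We write $\M$ (resp.~$\Mmon$) for the Grothendieck ring of complex varieties (resp.~of varieties with a good $\hat\mu$-action), with the class $\L$ of the affine line inverted. The relations of $\Mmon$ include $[V\times A]=[V]\L^{\dim A}$ for every linear representation $A$. Hence $[V\times\C^*]=[V](\L-1)$ whenever $\hat\mu$ acts on $\C^*$ by a character.

A bijective equivariant morphism $V'\to V$ gives $[V']=[V]$. Indeed, in characteristic zero it is an isomorphism over some nonempty open subset of $V$. The largest such subset is invariant, and we conclude by noetherian induction.

\subsection*{Zeta functions}
Let $f\colon(\C^{d+1},0)\to(\C,0)$ be an analytic germ. In the space $(t\C[[t]]/(t^{n+1}))^{d+1}$ of $n$-jets at the origin, consider
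\[
\X_n=\{\varphi\mid \ord f\circ\varphi=n\},\qquad
\X_{n,1}=\{\varphi\mid f\circ\varphi\equiv t^n \bmod t^{n+1}\}.
\]
An element $\alpha\in\mu_n$ acts on $\X_{n,1}$ by the substitution $t\mapsto\alpha t$. The two motivic zeta functions are
\[
Z^{\mathrm{naive}}(f,T)_0=\sum_{n\geq1}[\X_n]\L^{-n(d+1)}T^n,\qquad
Z(f,T)_0=\sum_{n\geq1}[\X_{n,1}]\L^{-n(d+1)}T^n,
\]
with coefficients in $\M$ and $\Mmon$ respectively.

We say that a series \textit{has a limit} if it equals $P/Q$, where $Q$ is a product of factors $1-\L^aT^b$ with $b>0$, and $P$ is a polynomial in $T$ with $\deg P\leq\deg Q$. Its limit as $T\to\infty$ is the quotient of the coefficients of $T^{\deg Q}$ in $P$ and $Q$. This operation is linear and multiplicative. The \textit{motivic Milnor fiber} is $\mathcal S_{f,0}=-\lim_{T\to\infty}Z(f,T)_0\in\Mmon$.

The \textit{topological zeta function} $Z_{\mathrm{top}}(f,s)_0\in\Q(s)$ is the Euler characteristic of $Z^{\mathrm{naive}}(f,\L^{-s})_0$ (see \cite{DL98,DL01}). We use this result in the following form, which one gets by passing through the virtual Poincar\'e polynomial. If $Z^{\mathrm{naive}}(f,T)_0$ is the image of a series $W(\L,T)\in\Z[\L^{\pm1}][[T]]$ that is a rational function of the indeterminates $\L$ and $T$, then
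\begin{equation}\label{top}
Z_{\mathrm{top}}(f,s)_0=\lim_{\L\to1}W(\L,\L^{-s})\qquad(s=1,2,\dots).
\end{equation}

\section{Quasi-ordinary polynomials and their cones}\label{qo}

From now on $f\in\C\{x_1,\dots,x_d\}[y]$ is an irreducible q.o.~polynomial. We order $\Q^d$ coordinatewise, and $\varepsilon_1,\varepsilon_2,\dots$ are the canonical basis vectors.

\begin{lemma}[{\cite{Abhyankar}, \cite[Proposition 1.3]{Gau}}]\label{exponents}
The polynomial $f$ has a root $\zeta=\sum c_\lambda x^\lambda$ without constant term in some ring $\C\{x_1^{1/m},\dots,x_d^{1/m}\}$. There are vectors $0=\lambda_0\leq\lambda_1\leq\dots\leq\lambda_g$ in $\Q^d$ such that, with $M_0=\Z^d$ and $M_j=M_{j-1}+\Z\lambda_j$, all exponents of $\zeta$ lie in $M_g$, and for $1\leq j\leq g$:
\begin{enumerate}
\item[(i)] $c_{\lambda_j}\neq0$ and $\lambda_j\notin M_{j-1}$;
\item[(ii)] every exponent of $\zeta$ outside $M_{j-1}$ is $\geq\lambda_j$.
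\end{enumerate}
\end{lemma}

The vectors $\lambda_j=(\lambda_{j,1},\dots,\lambda_{j,d})$, $j\geq1$, are the \textit{characteristic exponents}. The conjugates of $\zeta$ arise by multiplying the $x_i^{1/m}$ by roots of unity, and the exponents of $\zeta$ generate $M_g/M_0$. Therefore
\begin{equation}\label{product}
f=\prod_{\omega\in\Hom(M_g/M_0,\C^*)}\Big(y-\sum_\lambda c_\lambda\,\omega(\lambda)\,x^\lambda\Big).
\end{equation}

The exponents are \textit{normalized} if the sequences $(\lambda_{1,i},\dots,\lambda_{g,i})$ are lexicographically non-increasing in $i$, and $\lambda_1\neq(\lambda,0,\dots,0)$ for every $\lambda<1$.

\begin{theorem}[Lipman and Gau, see \cite{Gau} and its appendix, and \cite{Lipman}]\label{LG}
After an analytic change of coordinates and multiplication by a unit, $f$ becomes a q.o.~polynomial with normalized characteristic exponents. These exponents depend only on the embedded topological type of $(\{f=0\},0)\subset(\C^{d+1},0)$.
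\end{theorem}

\begin{notation}
Put $n_j=\#(M_j/M_{j-1})$ and $e_j=n_{j+1}\cdots n_g$, so that $e_g=1$. Define recursively
\[
\delta_j=\sum_{1\leq i<j}(n_i-1)\gamma_i\quad(1\leq j\leq g+1),\qquad
\gamma_j=\lambda_j+\delta_j\quad(1\leq j\leq g).
\]
Then $\delta_{j+1}+\lambda_j=n_j\gamma_j$. Thus the $\gamma_j$ are the usual semigroup generators, given by $\gamma_1=\lambda_1$ and $\gamma_{j+1}=n_j\gamma_j+\lambda_{j+1}-\lambda_j$. By induction, $\delta_j$ and $n_j\gamma_j$ belong to $M_{j-1}$, and
\begin{equation}\label{delta}
e_{j-1}\delta_j=\sum_{1\leq i<j}(n_i-1)e_i\lambda_i .
\end{equation}
The vectors $\lambda_j$ and $\gamma_j$ have their nonzero coordinates in the same places. Let $\ell_j$ be the number of these places, with $\ell_0=0$. Write $n_j\gamma_j=r_j\beta_j$, with $r_j$ a positive integer and $\beta_j$ primitive in $M_{j-1}$. Since $\gamma_j$ has order $n_j$ modulo $M_{j-1}$, we have $\gcd(n_j,r_j)=1$.
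\end{notation}

\begin{notation}
Let $M'_j=M_j\times\Z$, and let $N'_j\subset\Z^{d+1}$ be its dual lattice. For $k=(\nu,b)\in\R^d\times\R$ we write $|k|$ for the sum of the coordinates. For $1\leq j\leq g+1$ we set
\[
p_j(k)=e_{j-1}\big(\pair\nu{\delta_j}+\pair\nu{\lambda_j}\big),\qquad
q_j(k)=e_{j-1}\big(\pair\nu{\delta_j}+b\big),\qquad
\eta_j=\min\{p_j,q_j\}.
\]
By convention $\pair\nu{\lambda_{g+1}}=\infty$, so that $p_{g+1}=\infty$, and $p_0=0$. The linear forms $q_j$ and, for $j\leq g$, $p_j$ are given by elements of $M'_{j-1}$. Notice also that $p_{j-1}(k)=e_{j-1}(\pair\nu{\delta_j}+\pair\nu{\lambda_{j-1}})$.
\end{notation}

\begin{definition}
Inside $\R^{d+1}_{\geq0}$ let $\tau_j=\{b\geq\pair\nu{\lambda_{j-1}}\}$, for $1\leq j\leq g+1$. For $j\leq g$, the set $\Theta_j$ consists of the three cones
\[
\sigma_j^-=\{\pair\nu{\lambda_{j-1}}\leq b\leq\pair\nu{\lambda_j}\},\qquad
\rho_j=\{b=\pair\nu{\lambda_j}\},\qquad
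\sigma_j^+=\{b\geq\pair\nu{\lambda_j}\}.
\]
The set $\Theta_{g+1}$ consists of the cone $\sigma_{g+1}=\tau_{g+1}$. The cones of index $j$ are always taken with the lattice $N'_{j-1}$.
\end{definition}

The relative interiors $\mathring\theta$, for $\theta\in\Theta_j$, form a partition of $\mathring\tau_j$. They are defined in $\R^{d+1}_{>0}$ by the conditions
\begin{equation}\label{interiors}
\begin{array}{ll}
\mathring\sigma_j^-\colon\ p_{j-1}<q_j<p_j,\qquad & \mathring\rho_j\colon\ p_{j-1}<q_j=p_j,\\[2pt]
\mathring\sigma_j^+\colon\ p_{j-1}<p_j<q_j, & \mathring\sigma_{g+1}\colon\ p_g<q_{g+1}.
\end{array}
\end{equation}
The cones $\rho_j$ have dimension $d$ and the others have dimension $d+1$. Only the $\sigma_j^-$ can fail to be simplicial.

\section{Statement of the main result}

\begin{notation}\label{SJ}
For $\theta\in\Theta_j$, and with $\L$ treated as an indeterminate, put
\[
S_\theta=\sum_{k\in\mathring\theta\cap N'_{j-1}}\L^{-|k|}T^{\eta_j(k)}\in\Z[[\L^{-1},T]].
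\]
We shall see that $S_\theta$ is rational and that $(\L-1)^{\dim\theta-1}S_\theta$ lies in $\Z[\L^{\pm1}][[T]]$. The latter series therefore makes sense over $\M$ and $\Mmon$.

If $\theta$ is simplicial with primitive generators $v_1,\dots,v_r$, let $\mult(\theta)$ be the number of lattice points $\sum a_iv_i$ with $0<a_i\leq1$, and put
\[
J_\theta=\mult(\theta)\prod_{i=1}^r\big(|v_i|+s\,\eta_j(v_i)\big)^{-1}.
\]
We also put $J_{\rho_0}=1$ and $J_{\sigma_j^-}=(J_{\rho_{j-1}}-J_{\sigma_j^+})/(1+e_{j-1}s)$. We shall see that the two definitions agree when $\sigma_j^-$ is simplicial.
\end{notation}

\begin{definition}\label{classes}
Set $c(\rho_j)=(\L-1)(\L-2)$, and $c(\theta)=\L-1$ for the other cones. Set $c_1(\sigma_{g+1})=1$ and, for $1\leq j\leq g$,
\begin{gather*}
c_1(\sigma_j^-)=[\mu_{n_je_j}],\qquad c_1(\sigma_j^+)=[\mu_{r_je_j}],\\
c_1(\rho_j)=[\{(X,Y)\in(\C^*)^2\mid (Y^{n_j}-X^{r_j})^{e_j}=1\}].
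\end{gather*}
The group $\hat\mu$ acts on each $\mu_m$ by translation. It multiplies $X$ through its projection to $\mu_{r_je_j}$, and $Y$ through its projection to $\mu_{n_je_j}$.
\end{definition}

\begin{theorem}[{Gonz\'alez P\'erez and Gonz\'alez Villa \cite[Theorem 3.7]{GG}}]\label{main}
For every irreducible q.o.~polynomial $f$ we have
\begin{align*}
Z(f,T)_0&=\sum_{j=1}^{g+1}\sum_{\theta\in\Theta_j}c_1(\theta)(\L-1)^{\dim\theta-1}S_\theta,\\
Z^{\mathrm{naive}}(f,T)_0&=\sum_{j=1}^{g+1}\sum_{\theta\in\Theta_j}c(\theta)(\L-1)^{\dim\theta-1}S_\theta,\\
Z_{\mathrm{top}}(f,s)_0&=J_{\sigma_{g+1}}+\sum_{j=1}^g\big(J_{\sigma_j^+}-J_{\rho_j}+J_{\sigma_j^-}\big),
\end{align*}
\[
\mathcal S_{f,0}=(1-\L)^{\ell_g}+\sum_{j=1}^g\Big((1-\L)^{\ell_j-1}\big(c_1(\rho_j)+c_1(\sigma_j^+)\big)+(1-\L)^{\ell_{j-1}}c_1(\sigma_j^-)\Big).
\]
These four invariants depend only on the embedded topological type of the germ $(\{f=0\},0)\subset(\C^{d+1},0)$.
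\end{theorem}

\begin{remark}\label{swap}
In \cite{GG} the cones are placed in $\R^{d+g+1}$; this gives the same $S_\theta$ and $J_\theta$ (Lemma \ref{dictionary}). The values of $c_1(\sigma_j^+)$ and $c_1(\sigma_j^-)$ are interchanged by a misprint in \cite[Definition 3.6]{GG}. Those above are the ones obtained in \cite[Lemma 7.7]{GG}. See also Example \ref{cusp}.
\end{remark}

\section{Contact of an arc with the roots}\label{contact}

Let $K=\C((t))$, and let $\bar K$ be the field of Puiseux series. For $v,w\in\bar K$ we write $v\sim w$ if $v$ and $w$ have the same leading term or are both zero. This relation is compatible with products. The group $U=1+t\C[[t]]$ is uniquely divisible, its rational powers being given by the binomial series.

In this section $\varphi=(x_1,\dots,x_d,y)\in(t\C[[t]])^{d+1}$ is an arc with all $x_i\neq0$, and $\nu=(\ord x_1,\dots,\ord x_d)$. A \textit{determination} on $M_j$ is a homomorphism $\chi\colon M_j\to\bar K^*$ with $\chi(\varepsilon_i)=x_i$ for all $i$. It satisfies $\ord\chi(\lambda)=\pair\nu\lambda$, so the sums
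\[
\zeta_i(\chi)=\sum_{\lambda\in M_i}c_\lambda\chi(\lambda)\qquad(0\leq i\leq j)
\]
converge. As $\nu$ has positive coordinates, Lemma \ref{exponents} gives
\begin{equation}\label{tail}
\zeta_j(\chi)-\zeta_{i-1}(\chi)\sim c_{\lambda_i}\chi(\lambda_i)\qquad(1\leq i\leq j).
\end{equation}
To extend a determination $\chi$ from $M_{j-1}$ to $M_j$ is to choose an $n_j$-th root of $\chi(n_j\lambda_j)$ as the value at $\lambda_j$.

\begin{definition}
Let $1\leq j\leq g+1$. A \textit{presentation of level $j$} of $\varphi$ is a pair $(\chi,z)$, where $\chi$ is a determination on $M_{j-1}$ with values in $K^*$, and
\[
y=\zeta_{j-1}(\chi)+z,\qquad \ord z>\pair\nu{\lambda_{j-1}}.
\]
It is \textit{final} if $j=g+1$, or if $j\leq g$ and $z^{n_j}\not\sim c_{\lambda_j}^{n_j}\chi(n_j\lambda_j)$.
\end{definition}

\begin{proposition}\label{unique}
The arc $\varphi$ has exactly one final presentation.
\end{proposition}
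\textit{Proof.} It has exactly one presentation of level $1$. Let $j\leq g$ and put $c=c_{\lambda_j}$.

If $(\chi',z')$ is a presentation of level $j+1$, then by (\ref{tail})
\[
z:=z'+\zeta_j(\chi')-\zeta_{j-1}(\chi')\sim c\,\chi'(\lambda_j).
\]
Hence $(\chi'|_{M_{j-1}},z)$ is a presentation of level $j$ which is not final.

Conversely, let $(\chi,z)$ be a presentation of level $j$ which is not final. Then $\chi(n_j\lambda_j)=u\,(z/c)^{n_j}$ with $u\in U$. By (\ref{tail}), an extension $\chi'\colon M_j\to K^*$ of $\chi$ gives a presentation of level $j+1$ if and only if $\chi'(\lambda_j)\sim z/c$. There is exactly one such extension, namely $\chi'(\lambda_j)=u^{1/n_j}z/c$.

By induction there is at most one presentation of each level, and the one of highest level is the only final one. \hfill$\square$

\begin{proposition}\label{leading}
Let $(\chi,z)$ be the final presentation of $\varphi$, let $j$ be its level, and put $w=\chi(\delta_j)z$. There is a constant $C_j\in\C^*$, independent of $\varphi$, such that
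\[
f\circ\varphi\sim
\begin{cases}
C_j\big(w^{n_j}-c_{\lambda_j}^{n_j}\chi(n_j\gamma_j)\big)^{e_j}&\text{if } j\leq g,\\
C_{g+1}\,w&\text{if } j=g+1.
\end{cases}
\]
In particular, $\ord f\circ\varphi=\eta_j(\nu,\ord z)$.
\end{proposition}
\textit{Proof.} By (\ref{product}), $f\circ\varphi$ is the product of the factors
\[
y-\zeta_g(\psi)=z+\zeta_{j-1}(\chi)-\zeta_g(\psi),
\]
where $\psi$ runs through the determinations on $M_g$.

Suppose that $\psi$ does not extend $\chi$, and let $i<j$ be the first index with $\psi(\lambda_i)\neq\chi(\lambda_i)$. Then $\psi(\lambda_i)=\omega\chi(\lambda_i)$ with $\omega\in\mu_{n_i}\setminus\{1\}$, and each pair $(i,\omega)$ occurs for $e_i$ determinations $\psi$. We have $\zeta_{i-1}(\psi)=\zeta_{i-1}(\chi)$ and $\ord z>\pair\nu{\lambda_i}$, so (\ref{tail}) gives
\[
y-\zeta_g(\psi)\sim(1-\omega)\,c_{\lambda_i}\chi(\lambda_i).
\]
By (\ref{delta}), the product of all these factors is $\sim C_j\chi(\delta_j)^{e_{j-1}}$, with $C_j=\prod_{i<j}(n_ic_{\lambda_i}^{n_i-1})^{e_i}$.

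Suppose now that $\psi$ extends $\chi$. If $j=g+1$, then $\psi=\chi$ and the factor is $z$. If $j\leq g$, then $z\not\sim c_{\lambda_j}\psi(\lambda_j)$, because the presentation is final. So the leading terms do not cancel, and (\ref{tail}) gives $y-\zeta_g(\psi)\sim z-c_{\lambda_j}\psi(\lambda_j)$. Each $n_j$-th root of $\chi(n_j\lambda_j)$ occurs $e_j$ times as $\psi(\lambda_j)$. The product of these factors is therefore $\sim(z^{n_j}-c_{\lambda_j}^{n_j}\chi(n_j\lambda_j))^{e_j}$, of order $e_{j-1}\min\{\ord z,\pair\nu{\lambda_j}\}$.

We multiply the two products and use $\gamma_j=\lambda_j+\delta_j$. \hfill$\square$

\section{Computation of the classes of $\X_{n,1}$ and $\X_n$}\label{jets}

In this section $n\geq1$ is fixed. Let $R$ consist of the nonzero polynomials in $t\C[t]$ of degree at most $n$, together with $t^{2n}$. It is a system of representatives of $t\C[[t]]/(t^{n+1})$. We represent the zero class by $t^{2n}$ so that $R$ avoids $0$ and is stable under $\mu_n$.

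\begin{lemma}\label{lift}
Every jet in $\X_n$ is the truncation of exactly one arc such that $x_1,\dots,x_d$ and the remainder $z$ of its final presentation belong to $R$.
\end{lemma}
\textit{Proof.} Choose a lift $(x,y)$ of the jet with $x\in R^d$. The lifts with this property are the arcs $(x,y+h)$ with $\ord h>n$. Let $(\chi,z)$ be the final presentation of $(x,y)$, of level $j$. Proposition \ref{leading} implies $\min\{\ord z,\pair\nu{\lambda_j}\}\leq n$. Thus either $\ord z\leq n$ and $z+h\sim z$, or $\ord(z+h)>n\geq\pair\nu{\lambda_j}$. In both cases $(\chi,z+h)$ is the final presentation of $(x,y+h)$. Exactly one $h$ puts $z+h$ in $R$. \hfill$\square$

\medskip
For $\theta\in\Theta_j$ we set
\[
E_\theta=\{k\in\mathring\theta\cap N'_{j-1}\mid\eta_j(k)=n\},\qquad
E_\theta^*=E_\theta\cap\{1,\dots,n,2n\}^{d+1}.
\]
The next lemma says that coordinates larger than $n$ play no role.

\begin{lemma}\label{large}
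Let $\theta\in\Theta_j$, $k\in E_\theta$ and $I=\{i\mid k_i>n\}$. Let $\Lambda\subset M'_{j-1}$ be the sublattice on which the coordinates indexed by $I$ vanish.
\begin{enumerate}
\item[(i)] We have $M'_{j-1}=\Lambda\oplus\Z^I$. If $p_j$ or $q_j$ takes the value $n$ at $k$, then that form does not involve the coordinates indexed by $I$.
\item[(ii)] If the $k_i$, $i\in I$, are replaced by any integers larger than $n$, the resulting vector is again in $E_\theta$.
\end{enumerate}
\end{lemma}
\textit{Proof.} The nonzero coefficients of $p_1,\dots,p_g$ are at least $1$. Indeed, the $i$-th coefficient of $p_l$ does not decrease with $l$, and it first becomes nonzero when $\lambda_{l,i}$ does. For that $l$ it is an integer, since the $i$-th coordinate is integral on $M_{l-1}$.

As $p_{j-1}(k)<n$, it follows that $\lambda_1,\dots,\lambda_{j-1}$ have no nonzero coordinate indexed by $I$. This gives the splitting. Consequently the coefficients of $q_j$, and of $p_j$ if $j\leq g$, at the indices in $I$ are nonnegative integers. So each of these forms either does not involve those coordinates, or exceeds $n$ as long as they all do. This proves (i). It also proves (ii), because by (\ref{interiors}) the set $E_\theta$ is defined in $N'_{j-1}\cap\Z^{d+1}_{>0}$ by the signs of $p_{j-1}-n$, $p_j-n$ and $q_j-n$. \hfill$\square$

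\begin{proposition}\label{class}
The series $W_{\theta,n}=(\L-1)^{\dim\theta-1}\sum_{k\in E_\theta}\L^{-|k|}$ are Laurent polynomials in $\L$, and
\[
[\X_{n,1}]\L^{-n(d+1)}=\sum_{j=1}^{g+1}\sum_{\theta\in\Theta_j}c_1(\theta)W_{\theta,n}\quad\text{in }\Mmon .
\]
The same formula holds in $\M$ with $\X_n$ and $c(\theta)$ in place of $\X_{n,1}$ and $c_1(\theta)$.
\end{proposition}
\textit{Proof.} If an arc as in Lemma \ref{lift} has a final presentation of level $j$, then $k=(\nu,\ord z)$ belongs to $E_\theta^*$ for a unique $\theta\in\Theta_j$, by Proposition \ref{leading}. We fix $j$, $\theta$ and $k\in E^*_\theta$, take $I$ and $\Lambda$ from Lemma \ref{large}, and parametrize the corresponding arcs.

View a pair $(\chi,z)$ as the homomorphism $M'_{j-1}\to K^*$, $(\lambda,l)\mapsto\chi(\lambda)z^l$. We have $K^*=t^\Z\times\C^*\times U$, with $U$ uniquely divisible. So the homomorphisms with vector of orders $k$ are written, in a unique way, as
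\[
m\longmapsto t^{\pair km}\,a(m)\,u_1^{m_1}\cdots u_{d+1}^{m_{d+1}},\qquad a\in\Hom(M'_{j-1},\C^*),\quad u_i\in U.
\]
The series $x_1,\dots,x_d,z$ are the values $t^{k_i}a(\varepsilon_i)u_i$. They belong to $R$ if and only if $a(\varepsilon_i)=u_i=1$ for $i\in I$, and $u_i$ is a polynomial of degree at most $n-k_i$ for $i\notin I$. Hence $a$ runs through the torus $G=\Hom(\Lambda,\C^*)$, of dimension $d+1-\#I$, and $u=(u_i)$ runs through an affine space $A$ of dimension $\sum_{i\notin I}(n-k_i)$.

Each $(a,u)\in G\times A$ defines an arc $\varphi=(x,\zeta_{j-1}(\chi)+z)$ with a presentation of level $j$. By the binomial formula, the $n$-jet of $\varphi$ is a regular function of $(a,u)$. The substitution $t\mapsto\alpha t$, $\alpha\in\mu_n$, multiplies $a(m)$ by $\alpha^{\pair km}$ and acts linearly on $A$.

Put $Y=a(\delta_j,1)$ and, if $j\leq g$, $X=a(\beta_j,0)$. Define a function $F$ on $G$ by
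\[
\begin{array}{c|cccc}
\theta&\sigma_j^-&\rho_j&\sigma_j^+&\sigma_{g+1}\\ \hline
\rule{0pt}{12pt}F/C_j&Y^{n_je_j}&(Y^{n_j}-c_{\lambda_j}^{n_j}X^{r_j})^{e_j}&(-c_{\lambda_j}^{n_j}X^{r_j})^{e_j}&Y
\end{array}
\]
The presentation is final exactly when $F(a)\neq0$, and then $f\circ\varphi\sim F(a)t^n$ by Proposition \ref{leading}. By Proposition \ref{unique} and Lemma \ref{lift}, truncation defines bijective morphisms
\begin{equation}\label{partition}
\bigsqcup_{j,\theta,k}\{F=1\}\times A\longrightarrow\X_{n,1},\qquad
\bigsqcup_{j,\theta,k}\{F\neq0\}\times A\longrightarrow\X_n .
\end{equation}
The unions are finite and the first morphism is equivariant.

The variable $X$ (resp.~$Y$) occurs in $F$ exactly when $p_j(k)=n$ (resp.~$q_j(k)=n$). In that case $\alpha\in\mu_n$ multiplies it by $\alpha^{n/(r_je_j)}$ (resp.~$\alpha^{n/e_{j-1}}$), which is the action of Definition \ref{classes}. Moreover its exponent $(\beta_j,0)$ (resp.~$(\delta_j,1)$) lies in $\Lambda$, by Lemma \ref{large}(i). The exponents that occur are part of a basis of $M'_{j-1}$, hence of a basis of $\Lambda$. Take the coordinates on $G$ given by such a basis, and rescale $X$ and $Y$ to absorb the constants. There remain $\dim\theta-1-\#I\geq0$ coordinates which do not occur in $F$, and $\mu_n$ acts on them by characters. Therefore
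\[
[\{F=1\}]=c_1(\theta)(\L-1)^{\dim\theta-1-\#I},\qquad
[\{F\neq0\}]=c(\theta)(\L-1)^{\dim\theta-1-\#I}.
\]
For $\theta=\rho_j$ the second equality uses that the curve $Y^{n_j}=X^{r_j}$ in $(\C^*)^2$ is isomorphic to $\C^*$, as $\gcd(n_j,r_j)=1$.

After multiplication by $\L^{-n(d+1)}$, the term $(j,\theta,k)$ of (\ref{partition}) thus contributes $c_1(\theta)$, or $c(\theta)$, times the Laurent polynomial
\[
(\L-1)^{\dim\theta-1}\prod_{i\notin I}\L^{-k_i}\prod_{i\in I}\frac{\L^{-n}}{\L-1}.
\]
Since $\L^{-n}/(\L-1)=\sum_{l>n}\L^{-l}$ in $\Z[[\L^{-1}]]$, Lemma \ref{large}(ii) shows that the sum of these polynomials over $k\in E_\theta^*$ is $W_{\theta,n}$. \hfill$\square$

\section{The proof of the main result}\label{proofs}

Fix $j$. If $\theta$ is $\tau_j$ or a cone of $\Theta_j$, and $h$ is one of the linear forms $p_j$, $q_j$, we put
\[
S(\theta,h)=\sum_{k\in\mathring\theta\cap N'_{j-1}}\L^{-|k|}T^{h(k)}.
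\]

\begin{lemma}[{compare \cite[Lemmas 3.1 and 3.2]{GG}}]\label{sum}
Suppose that $\theta$ is simplicial, with primitive generators $v_1,\dots,v_r$. Then $S(\theta,h)$ is rational, and:
\begin{enumerate}
\item[(i)] For $T=\L^{-s}$, $s>0$, the function $(\L-1)^rS(\theta,h)$ tends to $\mult(\theta)\prod_i(|v_i|+s\,h(v_i))^{-1}$ as $\L\to1$.
\item[(ii)] Assume that $h$ is positive at $v_1,\dots,v_\ell$, where $\ell\geq1$, and that $v_{\ell+1},\dots,v_r$ are canonical basis vectors at which $h$ vanishes. Then $(\L-1)^{r-1}S(\theta,h)$ has the limit $-(1-\L)^{\ell-1}$ as $T\to\infty$.
\end{enumerate}
\end{lemma}
\textit{Proof.} Let $D$ be the set of lattice points $\sum a_iv_i$ with $0<a_i\leq1$. Its translates by $\sum\Z_{\geq0}v_i$ partition the lattice points of $\mathring\theta$, so
\[
S(\theta,h)=\sum_{k\in D}\L^{-|k|}T^{h(k)}\ \prod_{i=1}^r\big(1-\L^{-|v_i|}T^{h(v_i)}\big)^{-1}.
\]
This gives (i). In case (ii), the $r-\ell$ denominators $1-\L^{-1}$ are cleared by $(\L-1)^{r-1}$. A point of $D$ at which $h$ is maximal has $a_1=\dots=a_\ell=1$. As it lies in $\Z^{d+1}$, the other $a_i$ are integers, so it is $v_1+\dots+v_r$. The limit is therefore $(\L-1)^{r-1}(-1)^\ell(\L-1)^{\ell-r}$. \hfill$\square$

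\bigskip
\noindent\textbf{Proof of Theorem \ref{main}.} Multiplying the formulas of Proposition \ref{class} by $T^n$ and summing over $n$ gives $Z(f,T)_0$ and $Z^{\mathrm{naive}}(f,T)_0$.

Next, we have $S_{\rho_j}=S(\rho_j,p_j)$, $S_{\sigma_j^+}=S(\sigma_j^+,p_j)$, $S_{\sigma_{g+1}}=S(\tau_{g+1},q_{g+1})$ and, as in \cite[Lemma 6.13]{GG}, the partition of $\mathring\tau_j$ gives
\begin{equation}\label{minus}
S_{\sigma_j^-}=S(\tau_j,q_j)-S(\sigma_j^+,q_j)-S_{\rho_j}.
\end{equation}
The cone $\rho_j$ is spanned by the vectors $(\varepsilon_i,\lambda_{j,i})$. At such a vector $p_j=q_j=e_{j-1}\gamma_{j,i}$. This vanishes exactly when $\lambda_{j,i}=0$, and the vector is then a canonical basis vector lying in $N'_{j-1}$. The cone $\sigma_j^+$ has the further generator $(0,1)$, at which $p_j=0$ and $q_j=e_{j-1}$. The cone $\tau_j$ is spanned by $(0,1)$ and the vectors $(\varepsilon_i,\lambda_{j-1,i})$, at which $q_j=p_{j-1}$. So Lemma \ref{sum} applies, with the following values.
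\[
\begin{array}{c|cccc}
(\theta,h)&(\rho_j,p_j)&(\sigma_j^+,p_j)&(\sigma_j^+,q_j)&(\tau_j,q_j)\\ \hline
\rule{0pt}{18pt}\text{limit in (i)}&J_{\rho_j}&J_{\sigma_j^+}&\dfrac{J_{\sigma_j^+}}{1+e_{j-1}s}&\dfrac{J_{\rho_{j-1}}}{1+e_{j-1}s}\\[10pt]
\ell\text{ in (ii)}&\ell_j&\ell_j&\ell_j+1&\ell_{j-1}+1
\end{array}
\]
For the last limit, notice that the lattice points of $\mathring\tau_j$ are obtained from those of $\mathring\rho_{j-1}$ by adding positive multiples of $(0,1)$. Hence $S(\tau_j,q_j)=S_{\rho_{j-1}}\sum_{l\geq1}(\L^{-1}T^{e_{j-1}})^l$, where $\rho_0=\R^d_{\geq0}\times\{0\}$ and $S_{\rho_0}=(\L-1)^{-d}$.

By the last row, $-\lim_{T\to\infty}(\L-1)^{\dim\theta-1}S_\theta$ equals $(1-\L)^{\ell_j-1}$ for $\rho_j$ and $\sigma_j^+$, and $(1-\L)^{\ell_g}$ for $\sigma_{g+1}$. For $\sigma_j^-$, by (\ref{minus}), it equals
\[
(1-\L)^{\ell_{j-1}}-(1-\L)^{\ell_j}-(\L-1)(1-\L)^{\ell_j-1}=(1-\L)^{\ell_{j-1}}.
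\]
This is the formula for $\mathcal S_{f,0}$.

Now put $T=\L^{-s}$ and let $\L\to1$. By the table and (\ref{minus}), $(\L-1)^{\dim\theta}S_\theta$ tends to $J_\theta$ for every $\theta$; the term $S_{\rho_j}$ of (\ref{minus}) contributes $0$, since $\dim\rho_j=d$. If $\sigma_j^-$ is simplicial, Lemma \ref{sum}(i) computes the same limit, so the two definitions of $J_{\sigma_j^-}$ agree. The quotient $c(\theta)/(\L-1)$ tends to $-1$ for $\rho_j$ and equals $1$ for the other cones. Then (\ref{top}) gives the formula for $Z_{\mathrm{top}}(f,s)_0$.

Finally, a change of coordinates induces an equivariant automorphism of the space of $n$-jets. If $v$ is a unit, then $\X_n(vf)=\X_n(f)$, and the substitution $t\mapsto\kappa t$ with $\kappa^n=v(0)$ is an equivariant isomorphism $\X_{n,1}(vf)\to\X_{n,1}(f)$. So we may assume that the characteristic exponents are normalized. The four formulas involve nothing but these exponents, and topological invariance follows from Theorem \ref{LG}. \hfill$\square$

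\section{Comparison with the toric method}\label{comparison}

We check that Theorem \ref{main} is the statement of \cite{GG}. We mark the cones of that paper with a hat. They lie in $\R^{d+g+1}$, with lattice $\Z^{d+g+1}$. They are $\hat\rho_0=\R^d_{\geq0}\times\{0\}$,
\[
\hat\rho_j=\big\{\big(\nu,\pair\nu{\gamma_1},\dots,\pair\nu{\gamma_j},\,n_j\pair\nu{\gamma_j},\dots,n_j\cdots n_g\pair\nu{\gamma_j}\big)\bigm|\nu\in\R^d_{\geq0}\big\},
\]
\[
\hat\sigma_j^-=\hat\rho_{j-1}+\hat\rho_j,\qquad
\hat\sigma_j^+=\hat\rho_j+\R_{\geq0}\varepsilon_{d+j},\qquad
\hat\sigma_{g+1}=\hat\rho_g+\R_{\geq0}\varepsilon_{d+g+1}.
\]
The functions $S_{\hat\theta}$ and $J_{\hat\theta}$ are defined as in Notation \ref{SJ}, with $\eta_j$ replaced by the last coordinate and $|k|$ replaced by
\[
\xi_j(k)=k_1+\dots+k_d+\sum_{i<j}(1-n_i)k_{d+i}+k_{d+j}.
\]

\begin{lemma}\label{dictionary}
For $\theta\in\Theta_j$ we have $S_{\hat\theta}=S_\theta$ and $J_{\hat\theta}=J_\theta$.
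\end{lemma}
\textit{Proof.} For $k=(\nu,b)$ put
\[
\Phi(k)=\big(\nu,\pair\nu{\gamma_1},\dots,\pair\nu{\gamma_{j-1}},\ \pair\nu{\delta_j}+b,\ \eta_j(k)/e_j,\dots,\eta_j(k)/e_g\big),
\]
where the last group of entries is empty if $j=g+1$. This map is linear and injective on $\theta$. It sends $\rho_{j-1}$ onto $\hat\rho_{j-1}$, the vector $(0,1)$ to $\varepsilon_{d+j}$ and, if $j\leq g$, $\rho_j$ onto $\hat\rho_j$. Hence $\Phi(\theta)=\hat\theta$. The lattice $M_{j-1}$ is generated by $\Z^d$ and $\gamma_1,\dots,\gamma_{j-1}$, and it contains $\delta_j$ and $n_j\gamma_j$. So $\Phi(k)$ is integral if and only if $k\in N'_{j-1}$. The last coordinate of $\Phi(k)$ is $\eta_j(k)$, and $\xi_j(\Phi(k))=|k|$ by the definition of $\delta_j$. \hfill$\square$

\begin{remark}
The level of the final presentation takes the place of the depth of an arc in the toric resolution \cite[Definition 6.8]{GG}. The Newton maps of \cite{ACLM} extract a root of each $x_i$ separately, which amounts to enlarging $M_j$ (see \cite[Section 9]{GG}). An arc does not single out a determination on a strictly larger lattice. This is why we keep the lattices $M_j$, for which Proposition \ref{unique} holds.
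\end{remark}

\section{Examples}

\begin{example}\label{cusp}
Let $f=y^2-x^3$, so that $n_1=2$, $r_1=3$ and $\eta_1(\nu,b)=\min\{3\nu,2b\}$. For $n=2$ the only nonempty set $E_\theta$ is $E_{\sigma_1^-}=\{(\nu,1)\mid\nu\geq1\}$. The coefficient of $T^2$ in $Z(f,T)_0$ is thus $c_1(\sigma_1^-)\L^{-1}$. On the other hand $\X_{2,1}=\mu_2\times\C^3$ by inspection. This confirms that $c_1(\sigma_1^-)$ is $[\mu_2]$ and not $[\mu_3]$ (see Remark \ref{swap}).
\end{example}

\begin{example}
The polynomial $f=(y^2-x_1x_2^3)^4-x_1^4x_2^{13}$ is the one for which \cite[Section 10]{GG} finds a disagreement with the method of Newton maps. Here $\lambda_1=(1/2,3/2)$, $\lambda_2=(1/2,7/4)$, $n_1=2$ and $n_2=4$. The primitive generators of $\rho_1$ are $(2,0,1)$ and $(0,2,3)$. Those of $\rho_2$ are $(2,0,1)$ and $(0,4,7)$. We find
\[
J_{\rho_1}=\frac{2}{(3+8s)(5+24s)},\qquad J_{\rho_2}=\frac1{(3+8s)(11+52s)},
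\]
together with $J_{\sigma_1^+}=2J_{\rho_1}$, $J_{\sigma_2^+}=4J_{\rho_2}$ and $J_{\sigma_3}=J_{\rho_2}/(1+s)$. Theorem \ref{main} gives
\begin{multline*}
Z_{\mathrm{top}}(f,s)_0=\frac{13+24s}{(3+8s)(5+24s)}+\frac{22+96s}{(3+8s)(5+24s)(11+52s)}\\
-\frac{s}{(1+s)(3+8s)(11+52s)},
\end{multline*}
which is the value obtained in \cite{GG}.
\end{example}

\end{document}
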